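\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\SG}[1]{\mathfrak S_{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{{\boldsymbol\tau}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
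\DeclareMathOperator{\spn}{span}

\title[Twisted cohomology rings of Hilbert schemes]{A short computation of the twisted cohomology rings of the Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M.~Nieper-Wi\ss kirchen's description of the cohomology of the Hilbert schemes of points on a quasi-projective surface with values in locally constant systems, and of its cup-product when the canonical class is numerically trivial. The theorem of M.~Lehn and Ch.~Sorger is not used; it comes out as a special case.

Neither Heisenberg nor Virasoro operators occur. We count the points of one transversal intersection in the Hilbert scheme of the affine plane, and carry the result over to all surfaces by a d\'evissage of coherent sheaves along diagonals.
\end{abstract}

\maketitle
\tableofcontents

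\section{Introduction and results}

Let $X$ be a smooth quasi-projective complex surface, $X^{[n]}$ its Hilbert scheme of $n$ points, and $\pi\colon X^n\to X^{(n)}$ the quotient by $\SG n$. By \cite{Fo}, the Hilbert--Chow morphism $\rho\colon X^{[n]}\to X^{(n)}$ is a resolution of singularities.

Let $L$ be a locally constant system on $X$; all such systems will be complex and of rank one. The stabilisers in $\SG n$ act trivially on the stalks of $L^{\boxtimes n}$, which therefore descends to a system $L^{(n)}$ on $X^{(n)}$. Put $L^{[n]}:=\rho^*L^{(n)}$. We reprove the two main theorems of Nieper-Wi\ss kirchen's paper \cite{NW}. The first is additive.

\begin{theorem}\label{thm:space}
There is a natural isomorphism of graded vector spaces
\[
\bigoplus_{n\ge0}H^*(X^{[n]},L^{[n]}[2n])\cong
\Sym^*\Bigl(\bigoplus_{\nu\ge1}H^*(X,L^\nu[2])\Bigr).
\]
If $H^*(X,L^\nu[2])$ is given weight $\nu$, the $n$-th summand on the left corresponds to the part of weight $n$ on the right.
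\end{theorem}

For $L=\C$, see \cite{GS}, \cite{Gr} and \cite{Na}. The proof in \cite{NW} combines the Heisenberg relations with the decomposition theorem.

Now let $G$ be a finite group of locally constant systems on $X$, and put $H:=\bigoplus_{L\in G}H^*(X,L[2])$. From the product and the diagonal map of $H$ one builds an explicit algebra $H^{[n]}$, which is recalled in Section~\ref{sec:cycles}. We call the canonical divisor numerically trivial if $c_1(X)=0$ in $H^2(X,\C)$. This is the usual notion for projective $X$, and it is the form in which the hypothesis enters in \cite{NW}.

\begin{theorem}\label{thm:ring}
If the canonical divisor of $X$ is numerically trivial, then for every $n\ge0$ there is a natural isomorphism of $G$-weighted graded unital algebras
\[
\bigoplus_{L\in G}H^*(X^{[n]},L^{[n]}[2n])\cong H^{[n]}.
\]
\end{theorem}

The left hand side is the cohomology ring of the Galois covering of $X^{[n]}$ defined by $G$. This is how \cite{NW} arrives at the cohomology rings of the generalised Kummer varieties and of the Calabi--Yau coverings of the Hilbert schemes of Enriques surfaces.

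For projective $X$ and trivial $G$, Theorem~\ref{thm:ring} is due to Lehn and Sorger \cite{LS}. Their proof rests on the Heisenberg relations, on Lehn's formula for the derivatives of the Heisenberg operators \cite{Le}, and on the commutators and ring generators of \cite{Le} and \cite{LQW}. In \cite{NW}, this chain of results is extended to open surfaces, and the twisted case is then derived from the untwisted one. More recently, Nesterov \cite{Ne} has reduced the untwisted problem for all projective surfaces, including quantum corrections, to the affine plane by wall-crossing to Fulton--MacPherson spaces.

Our proof uses none of these results. We keep from \cite{NW} the observation that the cup-product is governed by a homology class $\zeta$ on a union of diagonals which does not depend on the coefficients. We compute $\zeta$ directly, in two steps.
\begin{enumerate}
\item On the affine plane, the restrictions of the incidence cycles to the torus fixed points form the character table of $\SG n$, up to normalisation (Section~\ref{sec:plane}). Theorem~\ref{thm:space} follows from this (Section~\ref{sec:space}).
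\item The class $\zeta$ is the leading term of a complex of coherent sheaves whose formation is \'etale local on $X$. Such sheaves can be cut into tensor bundles on diagonals (Section~\ref{sec:natural}). Hence $\zeta$ is a universal expression in diagonals and Chern classes, and step (1) determines this expression modulo $c_1$ (Section~\ref{sec:ring}).
\end{enumerate}
Apart from Fogarty's theorem, the only result on Hilbert schemes that we quote is the following one of Ellingsrud and Str\o mme \cite[Theorem~1.1]{ES}.
\begin{itemize}
\item[(ES)] The punctual Hilbert scheme $F_n:=\rho^{-1}(nx)$ has a cell decomposition with as many cells of dimension $k$ as there are partitions of $n$ into $n-k$ parts.
\end{itemize}
The remaining tools are Young's rule, torus localisation and the Riemann--Roch theorem. They are stated where they are used.

Several of the ideas have a history. The statement of Proposition~\ref{prop:char} is due to Vasserot \cite{Va}, building on \cite{NaJ}, where it is obtained with Heisenberg operators. Testing against subschemes of curves goes back to \cite{Gr} and \cite{NaJ}. Decomposing $R\rho_*\C$ by explicit cycles and checking on stalks is the method of de~Cataldo and Migliorini \cite{dCM}. Determining a universal formula on toric examples is familiar from \cite{EGL}. Proposition~\ref{prop:devissage} is a counterpart for sheaves of Voisin's conjecture on universally defined cycles \cite{Vo}, which we neither use nor prove. Its proof is akin to that of Okounkov's lemma on factorisable sheaves \cite[\S5.3]{Ok}, and Lemma~\ref{lem:filtration} is an algebraic form of a known property of natural vector bundles \cite{Te}.

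\begin{remark}
We work with quasi-projective surfaces, for which the theorems of \cite{NW} are stated. The extension to Douady spaces that is mentioned there in a remark is not considered.
\end{remark}

\section{The Hilbert algebra and the incidence cycles}\label{sec:cycles}

In this section, we recall the algebra $H^{[n]}$, in the geometric form of \cite{FG}, and define the map that will give both isomorphisms. We assume $n\ge1$, the case $n=0$ being trivial.

For $\sigma\in\SG n$, let $\ell(\sigma)$ be the number of its cycles, including the trivial ones, and put $|\sigma|:=n-\ell(\sigma)$. The fixed locus $X^\sigma\subset X^n$ is a product of copies of $X$, one for each cycle $B$. We write $L^{(n)}$ also for the pull-back of this system to any variety over $X^{(n)}$. Put
\[
H_n(L):=\bigoplus_{\sigma\in\SG n}H^*(X^\sigma,L^{(n)}[2\ell(\sigma)])\,\sigma
=\bigoplus_{\sigma\in\SG n}\Bigl(\bigotimes_BH^*(X,L^{|B|}[2])\Bigr)\sigma .
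\]
An element $g\in\SG n$ acts through the isomorphisms $g\colon X^\sigma\to X^{g\sigma g^{-1}}$.

Let $\bt=(\tau_1,\dots,\tau_r)$ be permutations with $\tau_1\cdots\tau_r=\id$. Their common fixed locus $X^\bt$ is a product of copies of $X$, one for each orbit $B$ of $\langle\tau_1,\dots,\tau_r\rangle$ on $[n]:=\{1,\dots,n\}$. Define $\gamma(B)$ by
\begin{equation}\label{eq:genus}
2\gamma(B)-2=\sum_j\bigl|\tau_j|_B\bigr|-2|B|.
\end{equation}
By the Hurwitz formula, $\gamma(B)$ is the genus of the connected branched covering of the sphere with monodromies $\tau_j|_B$, so it is a non-negative integer. Let $e_\bt\in H^*(X^\bt,\C)$ be the exterior product of the classes $c_2(X)^{\gamma(B)}$.

We define an $\SG n$-equivariant product $H_n(L)\otimes H_n(M)\to H_n(L\otimes M)$ by
\begin{equation}\label{eq:product}
(\alpha\sigma)\cdot(\beta\tau):=\iota_*\bigl(\alpha|_{X^\bt}\cup\beta|_{X^\bt}\cup e_\bt\bigr)\,\sigma\tau,
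\end{equation}
where $\bt=(\sigma,\tau,(\sigma\tau)^{-1})$ and $\iota\colon X^\bt\to X^{\sigma\tau}$ is the inclusion.

\begin{definition}
The \emph{Hilbert algebra} is $H^{[n]}:=\bigoplus_{L\in G}H_n(L)^{\SG n}$ with the product \eqref{eq:product}.
\end{definition}

This is the algebra of \cite{NW}. Indeed, under the K\"unneth isomorphism, restriction to a diagonal is the multiplication of $H$ and push-forward is its diagonal map. The Euler class of $H$ is $c_2(X)$, and $\gamma$ is the graph defect of \cite{LS}.

Now consider the incidence variety
\[
Z_\sigma:=(X^{[n]}\times_{X^{(n)}}X^\sigma)_{\mathrm{red}}
\]
with its proper projections $p$ to $X^{[n]}$ and $q$ to $X^\sigma$. By (ES), the part of $Z_\sigma$ over the tuples with exactly $k$ distinct entries has dimension $2k+(n-k)$. Thus $\dim Z_\sigma=n+\ell(\sigma)$. Let $[Z_\sigma]$ be the sum of the components of this dimension. Identifying cohomology and Borel--Moore homology on smooth varieties, we set
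\[
\begin{aligned}
\Phi_\sigma\colon H^*(X^\sigma,L^{(n)}[2\ell(\sigma)])&\to H^*(X^{[n]},L^{[n]}[2n]),\\
\alpha&\mapsto\sqrt{-1}^{\,|\sigma|}\,p_*(q^*\alpha\cap[Z_\sigma]),
\end{aligned}
\]
and
\[
\Phi\colon H_n(L)^{\SG n}\to H^*(X^{[n]},L^{[n]}[2n]),\qquad
\sum_\sigma a_\sigma\sigma\mapsto\frac1{n!}\sum_\sigma\Phi_\sigma(a_\sigma).
\]
These maps have degree zero, and the same formulas define them on cohomology with compact supports. As $Z_\id\to X^{[n]}$ has degree $n!$, we have $\Phi(1\,\id)=1$.

\begin{remark}
Omitting the powers of $\sqrt{-1}$ amounts to changing the signs of the diagonal map and of the Euler class of $H$. This gives the convention of \cite{LS}.
\end{remark}

\section{The affine plane}\label{sec:plane}

We use the localisation theorem in the following form (see \cite{Br}). Let a torus $T$ act on a variety $V$ with finitely many fixed points. Then $V^T\subset V$ induces an isomorphism in equivariant Borel--Moore homology over the fraction field of $H^*_T(\mathrm{pt})$. This defines an integral $\int_V$ with values in that field, which is compatible with proper push-forward. For smooth $V$, we have $\int_V\alpha=\sum_{v\in V^T}\alpha|_v/e(T_vV)$.

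In this section, $X=\A^2$ with coordinates $x,y$, and $Y:=X^{[n]}$. All classes are equivariant for the torus $T=\C^*$ acting with weight $t$ on the $x$-axis and $-t$ on the $y$-axis. Thus $c_1(X)=0$ and $c_2(X)=\varepsilon^2$, where $\varepsilon:=\sqrt{-1}\,t$.

A $T$-stable ideal of finite colength contains a power of $xy$ and is the sum of its intersections with the weight spaces $x^k\C[xy]$ and $y^k\C[xy]$. So it is monomial. The fixed points $\xi_\nu\in Y$ are therefore indexed by the partitions $\nu$ of $n$, and we label them so that
\[
\dim\cO_{\xi_\nu}/(y^k)=\nu_1+\dots+\nu_k .
\]

Let $\chi^\nu$ be the irreducible characters of $\SG n$. For a partition $\mu=(\mu_1,\dots,\mu_m)$ of $n$, let $\psi^\mu(\sigma)$ be the number of ways to distribute the cycles of $\sigma$ into $m$ boxes so that the $j$-th box receives total length $\mu_j$. This is the character induced from the trivial one of $\prod_j\SG{\mu_j}$. By Young's rule, $\psi^\mu-\chi^\mu$ is a linear combination of the $\chi^\nu$ with $\nu>\mu$ in the dominance order. Transposition $\nu\mapsto\nu'$ reverses this order, and $\chi^{\nu'}=\sgn\cdot\chi^\nu$ (see \cite[I.1, I.6, I.7]{Ma}).

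\begin{proposition}\label{prop:char}
We have $\Phi_\sigma(1)|_{\xi_\nu}=\varepsilon^{|\sigma|}\,n!\,\chi^\nu(\sigma)/\chi^\nu(\id)$.
\end{proposition}

\begin{proof}
Write $p_*[Z_\sigma]|_{\xi_\nu}=t^{|\sigma|}\theta_\nu(\sigma)$. Then $\theta_\nu$ is a class function with $\theta_\nu(\id)=n!$, and we have to show that it is proportional to $\chi^\nu$. We claim that
\begin{equation}\label{eq:span}
\psi^\mu\in\spn\{\theta_\nu\mid\nu\ge\mu\}\qquad\text{for all }\mu .
\end{equation}
Granting this, Young's rule gives $\chi^\mu\in\spn\{\theta_\nu\mid\nu\ge\mu\}$. In particular, the $\theta_\nu$ form a basis of the class functions. Exchanging $x$ and $y$ preserves $Z_\sigma$ and replaces $t$ by $-t$, so $\theta_{\nu'}=\sgn\cdot\theta_\nu$. Therefore $\chi^\mu=\sgn\cdot\chi^{\mu'}$ also lies in $\spn\{\theta_\nu\mid\nu\le\mu\}$. Hence it is a multiple of $\theta_\mu$, as required.

To prove \eqref{eq:span}, consider the pairs $(\xi,(y_1,\dots,y_m))\in Y\times\A^m$ such that the $y_j$ are distinct and $\xi$ is a union of subschemes of length $\mu_j$ of the lines $y=y_j$. Their closure $\Lambda$ is a $T$-stable variety of dimension $n+m$. The following closed conditions hold on $\Lambda$:
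\begin{enumerate}
\item[(a)] the cycle $\rho(\xi)$ projects to the cycle $\sum_j\mu_j[y_j]$ on the $y$-axis;
\item[(b)] $\dim\cO_\xi/\bigl((y-y_1)\cdots(y-y_k)\bigr)\ge\mu_1+\dots+\mu_k$ for $k\le m$.
\end{enumerate}
By (a) and the case $k=m$ of (b), taking the closure has added no points with distinct $y_j$. By (a), the map $\Lambda\to Y$ is finite. Let $\kappa\in H_T^*(Y)$ be the image of $[\Lambda]$. At a point of $\Lambda$ over $\xi_\nu$ all $y_j$ vanish, and then (b) says that $\nu\ge\mu$. So $\kappa|_{\xi_\nu}=0$ unless $\nu\ge\mu$.

Write the points of $X^\sigma$ as $(a_B,b_B)_B$, and put $\ell:=\ell(\sigma)$. By (a), the map
\[
h=\bigl((y_j),(a_B)\bigr)\colon\Lambda\times_YZ_\sigma\to\A^m\times\A^\ell
\]
is proper. The intersection product of $[\Lambda]$ and $[Z_\sigma]$ over $Y$ is a class of dimension $m+\ell$ on the source. So $h_*$ maps it to a multiple of $[\A^{m+\ell}]$.

We compute the multiple over the open set where the $y_j$ are distinct and the $a_B$ are distinct. A point of a fibre is obtained by distributing the cycles $B$ among the lines $y=y_j$, with total length $\mu_j$ on the $j$-th line. The subscheme $\xi$ is then the union of those with ideals $((x-a_B)^{|B|},y-b_B)$. So the fibre has $\psi^\mu(\sigma)$ points.

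These subschemes lie in the chart $\A^n\times\A^n\subset Y$ of ideals $(f(x),y-g(x))$, with $f$ monic of degree $n$ and $\deg g<n$. Over this chart, $Z_\sigma$ is smooth with coordinates $((a_B),g)$, because it is given by $f=\prod_B(x-a_B)^{|B|}$ and $b_B=g(a_B)$. Near our points, $\Lambda$ is smooth with local coordinates $(f,(y_j))$, because a factorisation of $f$ into coprime monic factors deforms uniquely with $f$. Thus $Z_\sigma$ supplies all the $g$-directions and $\Lambda$ submerses onto the $f$-directions. The intersection is transversal, and the multiple is $\psi^\mu(\sigma)$.

Localisation now gives
\[
\frac{\psi^\mu(\sigma)}{(-t)^m\,t^\ell}=\int_Y\kappa\cup p_*[Z_\sigma]
=\sum_{\nu\ge\mu}\frac{\kappa|_{\xi_\nu}}{e(T_{\xi_\nu}Y)}\,t^{|\sigma|}\theta_\nu(\sigma),
\]
and \eqref{eq:span} follows by setting $t=1$.
\end{proof}

For $\sigma_1,\dots,\sigma_r\in\SG n$, put
\[
N(\sigma_1,\dots,\sigma_r):=\bigl\{(g_1,\dots,g_r)\in\SG n^r\bigm|
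g_1\sigma_1g_1^{-1}\cdots g_r\sigma_rg_r^{-1}=\id\bigr\}.
\]

\begin{corollary}\label{cor:plane}
We have
\[
\int_Y\Phi_{\sigma_1}(1)\cdots\Phi_{\sigma_r}(1)
=\frac{\#N(\sigma_1,\dots,\sigma_r)}{n!}\,\varepsilon^{\sum_j|\sigma_j|-2n}.
\]
\end{corollary}

\begin{proof}
The elements $K_\sigma:=\sum_gg\sigma g^{-1}$ span the centre of $\C[\SG n]$. Let $\omega_\nu(K)$ be the scalar by which a central element $K$ acts in the representation $\nu$. The Proposition says that $\Phi_\sigma(1)|_{\xi_\nu}=\varepsilon^{|\sigma|}\omega_\nu(K_\sigma)$.

We have $q_*[Z_\id]=[X^n]$, and $q_*[Z_\sigma]=0$ for $\sigma\ne\id$ for reasons of dimension. So $\int_Y\Phi_\sigma(1)$ is $\varepsilon^{-2n}$ for $\sigma=\id$ and zero otherwise. By linearity,
\[
\sum_\nu\frac{\omega_\nu(K)}{e(T_{\xi_\nu}Y)}=\frac{\varepsilon^{-2n}}{n!}\cdot(\text{coefficient of $\id$ in $K$})
\]
for every central $K$. Take $K=K_{\sigma_1}\cdots K_{\sigma_r}$ and use that $\omega_\nu$ is multiplicative.
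\end{proof}

\section{The additive structure}\label{sec:space}

In this section, we deduce Theorem~\ref{thm:space} from the invertibility of the character table.

\begin{lemma}\label{lem:basis}
Let $X=\A^2$, and let $\sigma$ run through representatives of the conjugacy classes of $\SG n$. Then the classes $\Phi_\sigma(1)|_{F_n}$ form a basis of $H^*(F_n,\C)$.
\end{lemma}

\begin{proof}
We take $F_n$ over the origin, so that it contains all $\xi_\nu$. By (ES), $H_T^*(F_n)$ is a free $\C[t]$-module with one generator of degree $2|\sigma|$ for each $\sigma$, and its reduction modulo $t$ is $H^*(F_n,\C)$. By Proposition~\ref{prop:char}, the equivariant classes $\Phi_\sigma(1)|_{F_n}$ are linearly independent over $\C[t]$. The submodule they generate thus has the same Hilbert series as $H_T^*(F_n)$, so the two are equal.
\end{proof}

\begin{proposition}\label{prop:bijective}
For all $X$ and $L$, the map $\Phi$ is bijective. The same holds for cohomology with compact supports.
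\end{proposition}

\begin{proof}
Let $\mathbf D$ denote dualising complexes, and put $d:=2\dim Z_\sigma$. Pull-back along $q$, cap-product with $[Z_\sigma]$ and push-forward along $p$ are induced by morphisms
\[
\pi_*\C_{X^\sigma}\to R(\pi q)_*\C_{Z_\sigma}\to R(\rho p)_*\mathbf D_{Z_\sigma}[-d]
\to R\rho_*\mathbf D_{X^{[n]}}[-d]=R\rho_*\C[2|\sigma|]
\]
in the derived category of sheaves on $X^{(n)}$. Summing them with the factors $\sqrt{-1}^{\,|\sigma|}/n!$, we obtain
\[
\phi\colon\Bigl(\bigoplus_\sigma\pi_*\C_{X^\sigma}[-2|\sigma|]\Bigr)^{\SG n}\to R\rho_*\C .
\]

Let $z=\sum_kn_kx_k$ with distinct $x_k$, and choose disjoint coordinate balls $D_k$ around the $x_k$. Over the neighbourhood $\prod_kD_k^{(n_k)}$ of $z$, the Hilbert scheme is $\prod_kD_k^{[n_k]}$, and each incidence cycle is a disjoint union of products of incidence cycles of the $D_k$.

The stalk of the source of $\phi$ at $z$ has a basis indexed by the $\SG n$-orbits of pairs $(\sigma,x)$ with $x\in X^\sigma\cap\pi^{-1}(z)$, that is, by the conjugacy classes $(\sigma_k)_k$ of $\prod_k\SG{n_k}$. The stalk of the target has cohomology $\bigotimes_kH^*(F_{n_k},\C)$, by proper base change. The basis element $(\sigma_k)_k$ is mapped to a non-zero multiple of $\bigotimes_k\Phi_{\sigma_k}(1)|_{F_{n_k}}$. By Lemma~\ref{lem:basis}, $\phi$ is an isomorphism.

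Tensoring $\phi$ with $L^{(n)}$ and taking cohomology, with or without compact supports, gives $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $\sigma$ have $m_\nu$ cycles of length $\nu$. Its centraliser acts on $\bigotimes_BH^*(X,L^{|B|}[2])$ through the group $\prod_\nu\SG{m_\nu}$ permuting the cycles of equal length. Hence
\[
H_n(L)^{\SG n}\cong\bigoplus_{\sum\nu m_\nu=n}\ \bigotimes_\nu\Sym^{m_\nu}H^*(X,L^\nu[2]),
\]
and we conclude by Proposition~\ref{prop:bijective}.
\end{proof}

\section{The d\'evissage of natural sheaves}\label{sec:natural}

Hilbert schemes play no role in this section. A \emph{family} is a smooth morphism $X\to S$ of relative dimension two between smooth quasi-projective varieties, where $X$ may be disconnected. Powers, tangent bundles and Chern classes of $X$ are taken relative to $S$. A \emph{morphism of families} $f\colon X/S\to X'/S'$ is a commutative square such that $X\to X'\times_{S'}S$ is \'etale. For a finite set $I$, let $X^I_f\subset X^I$ be the open set of tuples $(x_i)$ such that $f$ is injective on the set $\{x_i\mid i\in I\}$.

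\begin{definition}
A \emph{natural sheaf} $\cF$ on $X^I$ consists of a coherent sheaf $\cF_X$ on $X^I$ for every family, and of an isomorphism $f^*\cF_{X'}\to\cF_X$ over $X_f^I$ for every morphism $f$, compatibly with composition.
\end{definition}

A \emph{chart} at $x\in X^I$ is a morphism $u\colon U/S\to\A^2/\mathrm{pt}$ with $U\subset X$ open and $x\in U^I_u$. Charts exist: on an affine open set containing the $x_i$, take two functions with suitably prescribed values and differentials at these points. The map $U^I\to(\A^2)^I$ given by a chart is flat. Moreover, if $x\in X^I_f$ and $u$ is a chart at $f(x)$, then $uf$ is a chart at $x$. This gives the following principle.
\begin{itemize}
\item[$(*)$] Comparison maps $f^*\cF_{X'}\to\cF_X$ that are compatible with composition are isomorphisms for all $f$ as soon as they are so for all flat $f$.
\end{itemize}
In particular, kernels, images and cokernels of maps of natural sheaves are natural.

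For a partition $P$ of $I$, regarded as a set of blocks, let $\Delta_P\colon X^P\to X^I$ be the diagonal embedding. Let $C_P\subset X^P$ be the open set of tuples with distinct entries.

\begin{example}
Let $V$ be an algebraic representation of $\GL_2^P$. Applied to the tangent bundles of the factors, it defines a natural vector bundle $\cE_V$ on $X^P$. We call it a \emph{tensor bundle}. Its Chern character is a power series, depending only on $V$, in the classes $c_1$ and $c_2$ of the factors.
\end{example}

\begin{lemma}\label{lem:filtration}
Let $\cF$ be a natural sheaf on $X^P$. Then $\cF|_{C_P}$ has a finite natural filtration whose quotients are naturally isomorphic to tensor bundles.
\end{lemma}

\begin{proof}
It suffices to filter $x^*\cF$, compatibly with morphisms, for every family with a section $x=(x_b)_{b\in P}\colon S\to C_P$. Indeed, we can then pull back a given family to $C_P$ and take the tautological section.

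Let $V$ be the fibre of $\cF$, for the surface $\A^2\times P$, at the tuple of origins $((0,b))_{b\in P}$. By \emph{coordinates} $u$ we mean morphisms $u_b\colon U_b/S\to\A^2/\mathrm{pt}$, defined on open sets $U_b\subset X$, with zero schemes $x_b(S)$. They exist locally on $S$. The morphisms $X\leftarrow\coprod_bU_b\to\A^2\times P$ yield a trivialisation $\varphi_u\colon x^*\cF\to V\otimes\cO_S$. For two systems of coordinates, put
\[
g(u',u):=\varphi_{u'}\varphi_u^{-1}\colon S\to\GL(V).
\]
The action of $\GL_2^P$ on $\A^2\times P$ is a morphism from the constant family over $\GL_2^P$. So it defines an algebraic representation $R$ on $V$, and $g(Au,u)=R(A)$ for every $A\colon S\to\GL_2^P$. Decompose $V=\bigoplus_kV_k$ into the subrepresentations on which a scalar $s\in\C^*$ acts by $s^k$.

Let $u$ and $u'$ be coordinates, which we may assume to be defined on the same $U_b$. Let $J\colon S\to\GL_2^P$ be the Jacobian of $u'$ with respect to $u$ along $x$. Consider the deformation to the normal bundle
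\[
\coprod_b\{(z,v,s)\in U_b\times\A^2\times\A^1\mid u_b(z)=sv\}\to S\times\A^1 .
\]
This is a family with sections $(x_b,0,s)$ and coordinates $v=u/s$. Since $u'$ lies in the ideal generated by $u$, the map $u'/s$ is regular as well. It equals $Jv$ for $s=0$, so it is another system of coordinates. The morphism $g(u'/s,u/s)\colon S\times\A^1\to\GL(V)$ is equal to
\[
R(s)^{-1}g(u',u)R(s)\quad\text{for }s\neq0,\qquad R(J)\quad\text{for }s=0 .
\]
Conjugation multiplies the block $V_k\to V_l$ of $g(u',u)$ by $s^{k-l}$. Hence this block vanishes for $l>k$, and for $l=k$ it is the block of $R(J)$. Thus the subsheaves $\varphi_u^{-1}(\bigoplus_{l\le k}V_l\otimes\cO_S)$ do not depend on $u$, and their successive quotients have the transition functions of $x^*\cE_{V_k}$. As coordinates pull back along morphisms, the construction is natural.
\end{proof}

\begin{proposition}\label{prop:devissage}
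Let $\mathcal P$ be a set of partitions of $I$ that is closed under coarsening, and put $W:=\bigcup_{P\in\mathcal P}\Delta_P(X^P)$. Let $\cF$ be a natural sheaf on $X^I$ with support in $W$. Then there are virtual representations $V_P$ of $\GL_2^P$ such that, for every family,
\[
[\cF_X]=\sum_{P\in\mathcal P}\Delta_{P*}[\cE_{V_P}]
\]
in the Grothendieck group $G_0(W)$ of coherent sheaves with support in $W$.
\end{proposition}

\begin{proof}
We use induction on $\#\mathcal P$, the empty case being trivial. Let $P\in\mathcal P$ have no proper refinement in $\mathcal P$, and let $W'$ be the union belonging to $\mathcal P\setminus\{P\}$. Then $W\setminus W'=C_P$. By induction, we may neglect natural sheaves with support in $W'$.

Let $\mathcal I$ be the ideal of $X^P$. For some $m$, the sheaf $\mathcal I^m\cF$ has support in $W'$ when $X=\A^2$. By means of charts, the same follows for all families. Passing to the quotients $\mathcal I^k\cF/\mathcal I^{k+1}\cF$, we may thus assume that $\cF$ is a natural sheaf on $X^P$.

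Let $j\colon C_P\to X^P$ be the inclusion. A natural subsheaf $\mathcal N\subset j^*\cF$ extends to the coherent subsheaf $\ker(\cF\to j_*(j^*\cF/\mathcal N))$, which is natural by $(*)$. Extending the filtration of Lemma~\ref{lem:filtration} in this way, we reduce to the case of a natural isomorphism $j^*\cF\cong j^*\cE_V$. Extend its graph, in the same way, to a natural subsheaf of $\cF\oplus\cE_V$. The projections from this subsheaf to $\cF$ and to $\cE_V$ are isomorphisms over $C_P$. So their kernels and cokernels have support in $W'$, and the Proposition follows.
\end{proof}

\section{The cup-product}\label{sec:ring}

Fix $\sigma_1,\dots,\sigma_r\in\SG n$; we shall need $r=2$ and $r=3$. Let $I$ be the disjoint union of their sets of cycles, so that $X^I=X^{\sigma_1}\times\dots\times X^{\sigma_r}$. Put
\[
W:=(X^{\sigma_1}\times_{X^{(n)}}\dots\times_{X^{(n)}}X^{\sigma_r})_{\mathrm{red}}\subset X^I .
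\]
Call a partition $P$ of $I$ \emph{balanced} if, for each block $b$, the total length $n_b$ of the cycles of $\sigma_j$ in $b$ is independent of $j$. Then $W$ is the union of the diagonals $X^P$ with $P$ balanced.

Let $Z_j$ be the preimage of $Z_{\sigma_j}$ in the smooth variety $Q:=X^{[n]}\times X^I$. The projection $q\colon Q\to X^I$ maps $\bigcap_jZ_j$ properly to $W$. Using the intersection product with supports, we define
\[
\zeta:=\sqrt{-1}^{\,\sum_j|\sigma_j|}\,q_*([Z_1]\cdots[Z_r])\in H_*^\BM(W,\C).
\]
All this makes sense for a family $X/S$, with the relative Hilbert scheme and products over $S$.

\begin{lemma}\label{lem:universal}
For the balanced partitions $P$, there are polynomials $f_P$ in the classes $c_1$ and $c_2$ of the factors of $X^P$ such that, for every family,
\begin{equation}\label{eq:universal}
\zeta=\sum_P\Delta_{P*}(f_P\cap[X^P])\qquad\text{in }H_*^\BM(W,\C).
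\end{equation}
\end{lemma}

\begin{proof}
The complex
\[
\Theta:=Rq_*(\cO_{Z_1}\otimes^{\mathbf L}\dots\otimes^{\mathbf L}\cO_{Z_r})
\]
is bounded, and its cohomology sheaves are coherent with support in $W$. We check that they are natural.

Given $f\colon X/S\to X'/S'$, let $Q_f\subset Q$ be the open set of those $(\xi,(x_i))$ for which $f$ is injective on $\supp\xi\cup\{x_i\mid i\in I\}$. It contains the part of each $Z_j$ over $X^I_f$. An \'etale map identifies the formal neighbourhood of a finite set on which it is injective with that of its image. Hence $\xi\mapsto f(\xi)$ defines an \'etale map $Q_f\to Q'\times_{X'^I}X_f^I$. Under this map, $Z_j\cap Q_f$ is the preimage of $Z_j'\times_{X'^I}X^I_f$ and maps bijectively onto it. Pull-back gives comparison maps $f^*\mathcal H^k(\Theta')\to\mathcal H^k(\Theta)$ over $X_f^I$. When $f$ is a chart, $X^I\to X'^I$ is smooth, so reduced structures are preserved, and these maps are isomorphisms by flat base change and \'etale excision. As in $(*)$, they are then isomorphisms for all $f$.

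We now use the Riemann--Roch transformation $\rr\colon G_0(-)\to H_*^\BM(-,\C)$ of \cite{BFM} (see also \cite[Chapter~18]{Fu}). It commutes with proper push-forward. For a closed subset of a smooth variety, it is the Chern character with supports, which is multiplicative, times the Todd class of the ambient variety. Finally, $\rr(\cO_Z)$ is $[Z]$ plus terms of lower dimension.

It follows that $\rr(\Theta)$, and hence also $\td(S)^{-1}\cap\rr(\Theta)$, is $q_*([Z_1]\cdots[Z_r])$ plus terms of lower dimension. On the other hand, Proposition~\ref{prop:devissage}, applied to the sheaves $\mathcal H^k(\Theta)$, gives virtual representations $V_P$ with
\[
\td(S)^{-1}\cap\rr(\Theta)=\sum_P\Delta_{P*}\bigl(\ch(\cE_{V_P})\td(T_{X^P/S})\cap[X^P]\bigr).
\]
Take the component whose dimension is that of $\zeta$.
\end{proof}

For $g=(g_j)\in N(\sigma_1,\dots,\sigma_r)$, put $\bt(g):=(g_j\sigma_jg_j^{-1})_j$ and
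\[
\iota_g\colon X^{\bt(g)}\to W,\qquad x\mapsto(g_1^{-1}x,\dots,g_r^{-1}x).
\]
This is a map over $X^{(n)}$, and it is one of the balanced diagonals $\Delta_P$.

\begin{proposition}\label{prop:zeta}
Let $X$ be a surface with $c_1(X)=0$ in $H^2(X,\C)$. Then
\[
\zeta=\frac1{n!}\sum_{g\in N(\sigma_1,\dots,\sigma_r)}\iota_{g*}\bigl(e_{\bt(g)}\cap[X^{\bt(g)}]\bigr)
\qquad\text{in }H_*^\BM(W,\C).
\]
\end{proposition}

\begin{proof}
Denote the right hand side by $\eta$. It is defined for all families and has the shape \eqref{eq:universal}. So $\zeta-\eta$ has this shape too, for certain polynomials $f_P$. Let $\bar f_P$ be obtained from $f_P$ by setting all the variables $c_1$ to zero. It suffices to show that all $\bar f_P$ vanish. Otherwise, choose $P$ with $\bar f_P\ne0$ such that $\bar f_{P'}=0$ for all its balanced proper refinements $P'$.

We test the formula on $X=\A^2\times P$. Let the $b$-th factor of $(\C^*)^P$ act on the $b$-th plane as in Section~\ref{sec:plane}, so that $c_1=0$ and $c_2=\varepsilon_b^2$ there, with independent variables $\varepsilon_b$. The formula for $\zeta-\eta$ holds equivariantly, because the approximations to the Borel construction of $X$ are families over products of projective spaces.

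Let $\Omega$ be the component of $X^I$ on which, for every block $b$, the points indexed by $b$ lie in the $b$-th plane. A diagonal $X^{P'}$ meets $\Omega$ only if $P'$ refines $P$. Pushing forward to $X^I$ and integrating over $\Omega$, we therefore get
\begin{equation}\label{eq:test}
\int_\Omega(\zeta-\eta)=\bar f_P\bigl((\varepsilon_b^2)_b\bigr)\Big/\prod_b\varepsilon_b^2\ne0 .
\end{equation}

Let $\sigma_{j,b}$ be the permutation of $n_b$ letters formed by the cycles of $\sigma_j$ in $b$. Over $\Omega$, each $Z_j$ lies over the component $\prod_b(\A^2)^{[n_b]}$ of $X^{[n]}$, and it is the product of the corresponding varieties for the $\sigma_{j,b}$. So Corollary~\ref{cor:plane} gives
\begin{equation}\label{eq:value}
\int_\Omega\zeta=\prod_b\frac{\#N(\sigma_{1,b},\dots,\sigma_{r,b})}{n_b!}\,
\varepsilon_b^{\sum_j|\sigma_{j,b}|-2n_b}.
\end{equation}

We turn to $\eta$. Let $k_j\colon[n]\to P$ send a letter to the block containing its $\sigma_j$-cycle. A component of $X^{\bt(g)}$ is given by a map $k\colon[n]\to P$ that is constant on the orbits $B$ of $\bt(g)$. It is sent into $\Omega$ by $\iota_g$ if and only if $k\circ g_j=k_j$ for all $j$. In this case, by \eqref{eq:genus}, the integral of $e_{\bt(g)}$ over it is
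\[
\prod_B\varepsilon_{k(B)}^{2\gamma(B)-2}=\prod_b\varepsilon_b^{\sum_j|\sigma_{j,b}|-2n_b}.
\]
It remains to count these pairs $(k,g)$. There are $n!/\prod_bn_b!$ maps $k$ with fibres of sizes $n_b$. Given $k$, each $g_j$ is a tuple of bijections $k_j^{-1}(b)\to k^{-1}(b)$, and the condition $g\in N(\sigma_1,\dots,\sigma_r)$ splits into one condition for each $b$. This leaves $\prod_b\#N(\sigma_{1,b},\dots,\sigma_{r,b})$ choices for $g$. Hence $\int_\Omega\eta$ is also given by \eqref{eq:value}, which contradicts \eqref{eq:test}.
\end{proof}

As this identity holds on $W$, and not merely on $X^I$, it can be paired with twisted classes.

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By Proposition~\ref{prop:bijective}, the map $\Phi$ is an isomorphism of $G$-weighted graded vector spaces, and it preserves the unit. We have to show that it is multiplicative.

Let $L_1,\dots,L_r$ be locally constant systems with $L_1\otimes\dots\otimes L_r=\C$. Let $\alpha_j$ be a class on $X^{\sigma_j}$ with values in $L_j^{(n)}$, where $\alpha_r$ has compact support. On $W$, all these systems are pulled back along one and the same map to $X^{(n)}$, so their product is trivialised. As $W\to X^{\sigma_r}$ is finite, $\alpha_1\times\dots\times\alpha_r$ restricts to a class in $H_c^*(W,\C)$. We evaluate its pull-back on $[Z_1]\cdots[Z_r]$, once by pushing forward to $X^{[n]}$ and once by pushing forward to $W$. Together with Proposition~\ref{prop:zeta}, this gives
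\begin{align*}
\int_{X^{[n]}}\Phi_{\sigma_1}(\alpha_1)\cdots\Phi_{\sigma_r}(\alpha_r)
&=\langle(\alpha_1\times\dots\times\alpha_r)|_W,\zeta\rangle\\
&=\frac1{n!}\sum_{g\in N(\sigma_1,\dots,\sigma_r)}\int_{X^{\bt(g)}}(g_1\alpha_1)\cdots(g_r\alpha_r)\,e_{\bt(g)} .
\end{align*}

Now let $a^j=\sum_\sigma a^j_\sigma\sigma$ be $\SG n$-invariant elements with values in $L_j^{(n)}$, the last one with compact supports. Then $g_ja^j_{\sigma_j}=a^j_{\tau_j}$ for $\tau_j=g_j\sigma_jg_j^{-1}$, and each $\tau_j$ arises from $n!$ pairs $(\sigma_j,g_j)$. Summing over all $\sigma_j$, we find
\begin{equation}\label{eq:final}
\int_{X^{[n]}}\Phi(a^1)\cdots\Phi(a^r)
=\frac1{n!}\sum_{\tau_1\cdots\tau_r=\id}\ \int_{X^\bt}a^1_{\tau_1}\cdots a^r_{\tau_r}\,e_\bt .
\end{equation}

Let $a\in H_n(L)^{\SG n}$ and $b\in H_n(M)^{\SG n}$, and let $c$ be an invariant element with compact supports for $(L\otimes M)^{-1}$. For $r=2$, all $\gamma(B)$ vanish. So \eqref{eq:final} for $r=2$, the definition \eqref{eq:product} with the projection formula, and \eqref{eq:final} for $r=3$ yield in turn
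\begin{align*}
\int_{X^{[n]}}\Phi(a\cdot b)\,\Phi(c)
&=\frac1{n!}\sum_\sigma\int_{X^\sigma}(a\cdot b)_\sigma\,c_{\sigma^{-1}}\\
&=\frac1{n!}\sum_{\tau_1\tau_2\tau_3=\id}\ \int_{X^\bt}a_{\tau_1}b_{\tau_2}c_{\tau_3}\,e_\bt
=\int_{X^{[n]}}\Phi(a)\,\Phi(b)\,\Phi(c).
\end{align*}
By Proposition~\ref{prop:bijective}, every class in $H_c^*(X^{[n]},((L\otimes M)^{-1})^{[n]})$ is of the form $\Phi(c)$. Poincar\'e duality now gives $\Phi(a\cdot b)=\Phi(a)\cup\Phi(b)$.
\end{proof}

\end{document}
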